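\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\title{Glauber Dynamics in Continuum: Evolution of States\\
by a Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Finkelshtein, Kondratiev and
Kozitsky on the continuum Glauber dynamics with repulsion: for every
activity, the equation for correlation functions has a unique
classical solution in a scale of Banach spaces, and this solution
describes an evolution of states. Certain alternating sums of
correlation functions are shown to solve a closed linear system whose
off-diagonal coefficients are nonnegative. The minimum principle for
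this system gives both the uniqueness of the solution and the
existence of the states. No Markov process, semigroup theory or
approximation by finite systems is used.
\end{abstract}

\noindent {\it Key words:} Glauber dynamics, configuration space,
correlation function, Bogoliubov functional, minimum principle, scale
of Banach spaces

\vskip.2cm

\noindent {\it MSC (2020):} 82C22; 60K35; 60G55.

\section{Introduction}

A state of an infinite particle system in $\mathbb{R}^d$ is a
probability measure on the space $\Gamma$ of locally finite sets
$\gamma\subset\mathbb{R}^d$. In the Glauber dynamics each particle
dies at rate one, and new particles appear at a rate which is reduced
by those already present. The formal generator is
\begin{align}\label{L}
(LF)(\gamma)={}&\sum_{x\in\gamma}[F(\gamma\setminus x)-F(\gamma)]\\
&+\varkappa\int_{\mathbb{R}^d}\prod_{y\in\gamma}e^{-\phi(x-y)}\,
[F(\gamma\cup x)-F(\gamma)]\,dx,\nonumber
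\end{align}
with activity $\varkappa>0$ and potential $\phi\geq0$. In terms of the
correlation functions $k_t$ of the states $\mu_t$, the Fokker--Planck
equation for $L$ becomes an infinite chain of linear equations
\begin{equation}\label{CP}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_0,
\end{equation}
see \eqref{LD} below. To construct $\mu_t$ from \eqref{CP}, one has to
solve this problem and then to show that the solution is a correlation
function. The second task is the harder one. It amounts to the
positivity of infinitely many alternating series, and the kernel of
$L^\Delta$ itself changes sign.

For all $\varkappa$, and under an integrability condition on $\phi$,
this construction is the main result of Finkelshtein, Kondratiev and
Kozitsky~\cite[Theorem 3.6]{FKK}. They solve \eqref{CP} by
Ovsjannikov's method and refer to~\cite{Tr} for uniqueness. The states
come from the infinite birth-and-death process which Garcia and
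Kurtz~\cite[Theorem 2.13]{GK} obtained from a stochastic equation.
This route also requires that the laws of the process have correlation
functions solving \eqref{CP} in the class where uniqueness holds. The
study of generating functionals in~\cite{FKO} appeals to the same
process. Two other routes are known. For small activity, one can
approximate the evolution semigroup by discrete-time
dynamics~\cite{FKKZ,FKKu}. For related models, one constructs a
stochastic semigroup for finite systems and proves that their
correlation functions converge to the solution of \eqref{CP},
see~\cite{BKKK,KKo}. In each case, positivity is inherited from an
auxiliary dynamics, which has to be constructed and then compared with
\eqref{CP}.

In this article, positivity is read off from \eqref{CP} itself. We
consider the alternating sums
\[
q_t(\eta,u)=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int_{(\mathbb{R}^d)^n}
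k_t(\eta\cup\{x_1,\dots,x_n\})\prod_{i=1}^n u(x_i)\,dx_i
\]
for all integrable $u$ with $0\leq u\leq1$. If $u$ is the indicator of
a bounded set, this is the candidate for the density of $\mu_t$ in
that set. The equation for $q_t$ has only one off-diagonal term with a
minus sign, and Taylor's formula in $u$ turns this term into a
diagonal one plus terms with nonnegative coefficients. It follows that
$q_0\geq0$ implies $q_t\geq0$, see Lemma~\ref{minlm}. This single
statement replaces both the Markov process and the uniqueness theorem
used in~\cite{FKK}.

The other ingredients are known. The functions $q_t$ are variational
derivatives of the Bogoliubov functional~\cite{KKO}, and their
equation, before the rearrangement just mentioned, is a differentiated
form of the equation for that functional studied in~\cite{FKO}.
Lemma~\ref{statelm} is an elementary case of Lenard's
criterion~\cite{Le,KKu}. Positivity for systems with nonnegative
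off-diagonal coefficients is a classical idea, see~\cite{Wa}, and so
is the use of time-dependent weights in Cauchy--Kovalevskaya problems,
see~\cite{As,Ca}. We prove what we need of all this. Apart from basic
integration and calculus, the only result quoted is Kolmogorov's
extension theorem.

Section 2 contains the notation and the criterion. In Section 3, we
prove the result of~\cite{FKK}, with the same time interval, as
Theorem~\ref{maintm}. In Theorem~\ref{globtm}, the evolution of states
is continued to all $t\geq0$. Section 4 contains some comments.

\section{The setting and the model}

\subsection{The notions}

Let $\Gamma^{(n)}$ be the set of $n$-point subsets of $\mathbb{R}^d$,
and $\Gamma_0=\bigcup_{n\geq0}\Gamma^{(n)}$. The letter $\Lambda$
stands for a bounded Borel set, $1_\Lambda$ for its indicator, and
$\Gamma_\Lambda$ for the set of its finite subsets. The
$\sigma$-algebra of $\Gamma$ is generated by the projections
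$\gamma\mapsto\gamma\cap\Lambda\in\Gamma_\Lambda$. Kolmogorov's
theorem says that every consistent family of probability measures on
the spaces $\Gamma_\Lambda$ is the family of projections of exactly
one state.

The Lebesgue--Poisson measure $\lambda$ on $\Gamma_0$ is given by
\[
\int G\,d\lambda=G(\emptyset)+\sum_{n=1}^\infty\frac1{n!}
\int_{(\mathbb{R}^d)^n}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
Since $\binom nj\frac1{n!}=\frac1{j!}\frac1{(n-j)!}$, for nonnegative
or $\lambda\otimes\lambda$-integrable $H$ we have
\begin{equation}\label{sumint}
\int\sum_{\xi\subset\eta}H(\xi,\eta\setminus\xi)\,\lambda(d\eta)
=\iint H(\xi,\eta)\,\lambda(d\xi)\lambda(d\eta).
\end{equation}
Put $e(f,\eta)=\prod_{x\in\eta}f(x)$, the empty product being $1$. For
$f,g\in L^1(\mathbb{R}^d)$,
\begin{equation}\label{exp}
\int e(f,\cdot)\,d\lambda=\exp\int_{\mathbb{R}^d}f\,dx,\qquad
\sum_{\xi\subset\eta}e(f,\xi)e(g,\eta\setminus\xi)=e(f+g,\eta).
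\end{equation}
A function $k\geq0$ on $\Gamma_0$ is the {\it correlation function} of
a state $\mu$ if
\begin{equation}\label{cf}
\int_\Gamma\sum_{\eta\Subset\gamma}G(\eta)\,\mu(d\gamma)
=\int Gk\,d\lambda
\end{equation}
for all measurable $G\geq0$, where the sum is over the finite subsets
of $\gamma$. For $\alpha\in\mathbb{R}$, let $\mathcal{K}_\alpha$ be
the Banach space of real measurable functions on $\Gamma_0$, taken
modulo $\lambda$-null sets, with finite norm
\[
\|k\|_\alpha=\operatorname*{ess\,sup}_{\eta\in\Gamma_0}
|k(\eta)|e^{\alpha|\eta|}.
\]
These spaces grow as $\alpha$ decreases. The states whose correlation
functions lie in $\mathcal{K}_\alpha$ form the set
$\mathcal{M}_\alpha$. By \eqref{cf}, all their local moments are
finite.

For $f\in L^1(\mathbb{R}^d)$ and $k\in\mathcal{K}_\alpha$, define
\[
(Q_fk)(\eta)=\int e(f,\xi)\,k(\eta\cup\xi)\,\lambda(d\xi).
\]
From \eqref{sumint} and \eqref{exp} we get
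\begin{gather}
|(Q_fk)(\eta)|\leq\|k\|_\alpha
\exp\left(-\alpha|\eta|+e^{-\alpha}\|f\|_{L^1}\right),\label{Qb}\\
Q_fQ_g=Q_{f+g},\qquad Q_0=\mathrm{id}.\label{group}
\end{gather}
In particular, each $Q_f$ is bounded on $\mathcal{K}_\alpha$. Let
$\mathcal{U}$ be the set of integrable Borel functions
$u:\mathbb{R}^d\to[0,1]$. The property of $k$ which we shall follow in
time is
\begin{equation}\label{pos}
Q_{-u}k\geq0\quad\text{$\lambda$-a.e., for each }u\in\mathcal{U}.
\end{equation}

\begin{lemma}\label{statelm}
A function $k\in\mathcal{K}_\alpha$ is the correlation function of a
state if and only if $k(\emptyset)=1$ and \eqref{pos} holds. In this
case the state is unique, and $Q_{-u}k\leq k$ for each
$u\in\mathcal{U}$.
\end{lemma}

\begin{proof}
Let $k$ be the correlation function of $\mu$; then $k(\emptyset)=1$
by \eqref{cf}. Take $u\in\mathcal{U}$ and $G\geq0$ such that
$Ge^{-\alpha|\cdot|}$ is $\lambda$-integrable. By \eqref{sumint} and
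\eqref{cf},
\begin{align}\label{rep}
\int G\,Q_{-u}k\,d\lambda
&=\int_\Gamma\sum_{\eta\Subset\gamma}G(\eta)
\sum_{\xi\Subset\gamma\setminus\eta}e(-u,\xi)\,\mu(d\gamma)\\
&=\int_\Gamma\sum_{\eta\Subset\gamma}G(\eta)
\prod_{y\in\gamma\setminus\eta}(1-u(y))\,\mu(d\gamma).\nonumber
\end{align}
The convergence is absolute, since $\int G\,Q_uk\,d\lambda<\infty$ by
\eqref{Qb}. The product lies in $[0,1]$, whence
$0\leq Q_{-u}k\leq k$. If $u=1_\Lambda$ and $G$ vanishes outside
$\Gamma_\Lambda$, only $\eta=\gamma\cap\Lambda$ contributes to
\eqref{rep}. Thus $k$ determines all projections of $\mu$, and hence
$\mu$.

Conversely, assume \eqref{pos} and $k(\emptyset)=1$. Let $\mu^\Lambda$
be the measure on $\Gamma_\Lambda$ with $\lambda$-density
$R_\Lambda=Q_{-1_\Lambda}k\geq0$. By \eqref{group}, its mass is
$(Q_{1_\Lambda}R_\Lambda)(\emptyset)=k(\emptyset)=1$. For
$\Lambda\subset\Lambda'$, the projection of $\mu^{\Lambda'}$ to
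$\Gamma_\Lambda$ has density
$Q_{1_{\Lambda'\setminus\Lambda}}R_{\Lambda'}=R_\Lambda$, by
\eqref{sumint} and \eqref{group}. So the $\mu^\Lambda$ are the
projections of a state $\mu$. For $G\geq0$ vanishing outside
$\Gamma_\Lambda$, the left-hand side of \eqref{cf} equals, by
\eqref{sumint},
$\int G\,Q_{1_\Lambda}R_\Lambda\,d\lambda=\int Gk\,d\lambda$. Monotone
convergence gives \eqref{cf} for all $G\geq0$.
\end{proof}

\subsection{The model}

As in~\cite{FKK}, the activity $\varkappa>0$ is arbitrary, and
$\phi\geq0$ is an even Borel function with
\[
c_\phi=\int_{\mathbb{R}^d}\left(1-e^{-\phi(x)}\right)dx<\infty.
\]
Put $\tau_x(y)=e^{-\phi(x-y)}$, so that $1-\tau_x\in\mathcal{U}$ and
$\|1-\tau_x\|_{L^1}=c_\phi$. The operator in \eqref{CP} is
\begin{equation}\label{LD}
(L^\Delta k)(\eta)=-|\eta|k(\eta)+\varkappa\sum_{x\in\eta}
e(\tau_x,\eta\setminus x)\,(Q_{\tau_x-1}k)(\eta\setminus x).
\end{equation}
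For $k\in\mathcal{K}_\beta$, the bound \eqref{Qb} gives
\begin{equation}\label{Lb}
|(L^\Delta k)(\eta)|\leq
\left[1+\varkappa\exp\left(\beta+c_\phi e^{-\beta}\right)\right]
\|k\|_\beta\,|\eta|\,e^{-\beta|\eta|}.
\end{equation}
Hence $L^\Delta:\mathcal{K}_\beta\to\mathcal{K}_{\beta'}$ is bounded
whenever $\beta'<\beta$. A {\it classical solution} of \eqref{CP} in
$\mathcal{K}_\beta$ on $[0,S]$ is a continuous map
$[0,S]\ni t\mapsto k_t\in\mathcal{K}_\beta$ with the given initial
value, which is continuously differentiable on $(0,S)$ with derivative
$L^\Delta k_t\in\mathcal{K}_\beta$. We proceed as follows.
\begin{itemize}
\item Prove that every classical solution preserves \eqref{pos}, see
Lemma~\ref{minlm}.
\item Solve \eqref{CP} by a power series, and deduce uniqueness and
the evolution of states from that lemma, see Theorem~\ref{maintm}.
\item Continue the evolution of states to all times, see
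Theorem~\ref{globtm}.
\end{itemize}

\section{The microscopic evolution}

\subsection{The correlation functions and the states}

For $\alpha<\alpha_0$, put
\begin{equation}\label{T}
b=1+\varkappa\exp\left(\alpha_0+c_\phi e^{-\alpha}\right),\qquad
T(\alpha_0,\alpha)=\frac{\alpha_0-\alpha}{b}.
\end{equation}
The following is~\cite[Theorem 3.6]{FKK}.

\begin{theorem}\label{maintm}
Let $\alpha<\alpha_0$ and $0<t<T(\alpha_0,\alpha)$. There is
$\alpha_t\in(\alpha,\alpha_0)$ such that, for each
$k_0\in\mathcal{K}_{\alpha_0}$, the problem \eqref{CP} has a classical
solution in $\mathcal{K}_{\alpha_t}$ on $[0,t]$. It has no other
classical solution on $[0,t]$ in any space $\mathcal{K}_\beta$. If
$k_0$ is the correlation function of a state $\mu_0$, then $k_t$ is
the correlation function of exactly one state $\mu_t$, and
$\mu_t\in\mathcal{M}_{\alpha_t}$.
\end{theorem}

We derive it from the following minimum principle, in which
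$k_0(\emptyset)$ need not equal $1$.

\begin{lemma}\label{minlm}
Let $k_t$ be a classical solution of \eqref{CP} in some
$\mathcal{K}_\beta$ on $[0,S]$. If $k_0$ satisfies \eqref{pos}, then
so does $k_t$ for all $t\in[0,S]$.
\end{lemma}

\begin{proof}
For $u\in\mathcal{U}$ and $x\in\mathbb{R}^d$, put
\[
q_t(\eta,u)=(Q_{-u}k_t)(\eta),\qquad u_x=1-(1-u)\tau_x .
\]
Since $u_x-u=(1-u)(1-\tau_x)$, we have
\begin{equation}\label{ux}
u_x\in\mathcal{U},\qquad u_x-u\geq0,\qquad
\|u_x-u\|_{L^1}\leq c_\phi .
\end{equation}
Relations between functions of $(\eta,u)$ are understood to hold for
each $u$ and $\lambda$-almost all $\eta$. As $q_t(\eta,u_x)$ is
jointly measurable in $(x,\eta)$, Fubini's theorem allows us to use
them inside the sums and integrals below. All these converge
absolutely by \eqref{Qb}.

\smallskip
{\it The equation for $q_t$.} Write \eqref{LD} as
$(L^\Delta k_t)(\eta)=\sum_{x\in\eta}h_x(\eta\setminus x)$, where
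\[
h_x(\eta)=\varkappa\,e(\tau_x,\eta)(Q_{\tau_x-1}k_t)(\eta)
-k_t(\eta\cup x).
\]
By \eqref{group}, $Q_{-u\tau_x}Q_{\tau_x-1}=Q_{-u_x}$, and so
\[
(Q_{-u}h_x)(\eta)=\varkappa\,e(\tau_x,\eta)\,q_t(\eta,u_x)
-q_t(\eta\cup x,u).
\]
Apply the bounded operator $Q_{-u}$ to \eqref{CP}. Split the sum over
$x\in\eta\cup\xi$ into those over $\eta$ and over $\xi$, and use
\eqref{sumint} in the latter. This gives
\begin{align}
\frac{d}{dt}q_t(\eta,u)
={}&\sum_{x\in\eta}(Q_{-u}h_x)(\eta\setminus x)
-\int_{\mathbb{R}^d}u(x)(Q_{-u}h_x)(\eta)\,dx\nonumber\\
={}&-|\eta|\,q_t(\eta,u)
+\varkappa\sum_{x\in\eta}e(\tau_x,\eta\setminus x)\,
q_t(\eta\setminus x,u_x)\label{qeq}\\
&+\int_{\mathbb{R}^d}u(x)\,q_t(\eta\cup x,u)\,dx
-\varkappa\int_{\mathbb{R}^d}u(x)\,e(\tau_x,\eta)\,
q_t(\eta,u_x)\,dx .\nonumber
\end{align}
The last term is the only off-diagonal one with a minus sign. But
$q_t(\cdot,u)=Q_{u_x-u}\,q_t(\cdot,u_x)$ by \eqref{group}, and
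separating the contribution of $\xi=\emptyset$ we obtain
\begin{equation}\label{key}
-q_t(\eta,u_x)=-q_t(\eta,u)+\int_{\xi\neq\emptyset}
e(u_x-u,\xi)\,q_t(\eta\cup\xi,u_x)\,\lambda(d\xi).
\end{equation}
Thus \eqref{qeq} takes the form $\frac{d}{dt}q_t=-Vq_t+Pq_t$, with
\begin{align*}
V(\eta,u)={}&|\eta|+\varkappa\int_{\mathbb{R}^d}u(x)\,
e(\tau_x,\eta)\,dx\ \geq0,\\
(Pq)(\eta,u)={}&\varkappa\sum_{x\in\eta}e(\tau_x,\eta\setminus x)\,
q(\eta\setminus x,u_x)+\int_{\mathbb{R}^d}u(x)\,q(\eta\cup x,u)\,dx\\
&+\varkappa\int_{\mathbb{R}^d}u(x)\,e(\tau_x,\eta)
\int_{\xi\neq\emptyset}e(u_x-u,\xi)\,q(\eta\cup\xi,u_x)\,
\lambda(d\xi)\,dx .
\end{align*}
By \eqref{ux}, all coefficients of $P$ are nonnegative. For fixed $u$
and $n$, the function $V(\cdot,u)$ is bounded on $\Gamma^{(n)}$, so we
may integrate the equation in $L^\infty(\Gamma^{(n)},\lambda)$. Since
$q_0\geq0$, we get
\begin{equation}\label{duh}
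q_t\geq\int_0^te^{-(t-s)V}Pq_s\,ds .
\end{equation}

\smallskip
{\it The iteration.} Put $N(\eta,u)=|\eta|+\|u\|_{L^1}$,
$a=e^{-\beta}$, and $M=\max_{t\leq S}\|k_t\|_\beta$. As
$-\beta\leq a$, the bound \eqref{Qb} gives $|q_t|\leq Me^{aN}$. For
$0\leq r\leq a+1$, we estimate the three terms of $P$ by \eqref{ux}
and \eqref{exp}:
\begin{equation}\label{Pb}
Pe^{rN}\leq\left(\varkappa e^{rc_\phi}|\eta|+e^r\|u\|_{L^1}
+\varkappa e^{rc_\phi+e^rc_\phi}\|u\|_{L^1}\right)e^{rN}
\leq\frac v2\,Ne^{rN},
\end{equation}
with a constant $v>0$ depending only on $\beta$, $\varkappa$ and
$c_\phi$. We claim that, for all integers $m\geq0$,
\begin{equation}\label{ind}
q_t\geq-2^{-m}Me^{(a+vt)N},\qquad 0\leq t\leq\min\{S,1/v\}.
\end{equation}
This is true for $m=0$. If it is true for $m$, then \eqref{duh},
\eqref{Pb} and the positivity of $P$ and $V$ yield
\[
q_t\geq-2^{-m-1}M\int_0^tvNe^{(a+vs)N}\,ds
\geq-2^{-m-1}Me^{(a+vt)N}.
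\]
Letting $m\to\infty$ in \eqref{ind}, we see that $q_t\geq0$ for
$t\leq\min\{S,1/v\}$. Finitely many steps of the same length $1/v$
cover $[0,S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintm}]
{\it Existence.} Write $T=T(\alpha_0,\alpha)$ and
$g_m=(L^\Delta)^mk_0/m!$. Then, for almost all $\eta$,
\begin{equation}\label{gm}
s^m|g_m(\eta)|\leq\|k_0\|_{\alpha_0}\,e^{-(\alpha_0-bs)|\eta|},
\qquad 0\leq s\leq T.
\end{equation}
Indeed, this is clear for $m=0$. If it holds for $m$, then \eqref{Lb}
with $\beta=\alpha_0-bs\in[\alpha,\alpha_0]$ gives
\[
(m+1)s^m|g_{m+1}(\eta)|\leq
\|k_0\|_{\alpha_0}\,b|\eta|\,e^{-(\alpha_0-bs)|\eta|}.
\]
Both sides are continuous in $s$, so one null set serves for all $s$.
Integration from $0$ to $s$ yields \eqref{gm} for $m+1$.

Now fix $s\in(t,T)$ and put
$\alpha_t=\alpha_0-bs\in(\alpha,\alpha_0)$. By \eqref{gm},
$\|g_m\|_{\alpha_t}\leq\|k_0\|_{\alpha_0}s^{-m}$. Hence the power
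series $k_r=\sum_{m\geq0}r^mg_m$ converges in $\mathcal{K}_{\alpha_t}$
for $|r|<s$. Its derivative is
$\sum_{m\geq0}r^mL^\Delta g_m=L^\Delta k_r$, because
$L^\Delta:\mathcal{K}_{\alpha_t}\to\mathcal{K}_\alpha$ is bounded.

\smallskip
{\it Uniqueness.} The difference $w$ of two solutions is a solution,
in the larger of the two spaces, with $w_0=0$. Lemma~\ref{minlm}
applies to both $w$ and $-w$. Taking $u=0$ in \eqref{pos}, we get
$w=0$.

\smallskip
{\it The states.} Let $k_0$ be a correlation function. By
Lemma~\ref{statelm} it satisfies \eqref{pos}, and by Lemma~\ref{minlm}
so does $k_t$. Also $k_t(\emptyset)=k_0(\emptyset)=1$, since
\eqref{LD} vanishes at $\eta=\emptyset$. Lemma~\ref{statelm} now gives
the unique state $\mu_t$, which lies in $\mathcal{M}_{\alpha_t}$.
\end{proof}

\begin{remark}
The link with the generator \eqref{L} can be seen directly. For
$F_u(\gamma)=\prod_{y\in\gamma}(1-u(y))$, $u\in\mathcal{U}$, one has
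\[
(LF_u)(\gamma)=\sum_{x\in\gamma}u(x)F_u(\gamma\setminus x)
-\varkappa\int_{\mathbb{R}^d}u(x)F_{u_x}(\gamma)\,dx .
\]
In view of \eqref{rep}, the case $\eta=\emptyset$ of \eqref{qeq} is
therefore the Fokker--Planck equation
$\frac{d}{dt}\int F_u\,d\mu_t=\int LF_u\,d\mu_t$.
\end{remark}

\subsection{The continuation in time}

In~\cite[Theorem 3.9]{FKK}, the evolution of states is extended to all
times if $k_0(\eta)\leq\varkappa^{|\eta|}$. The tool used there is the
differential inequality \eqref{di} below. Here this inequality is
immediate from Lemma~\ref{statelm}, and we apply it to any initial
state in $\mathcal{M}_{\alpha_0}$.

\begin{theorem}\label{globtm}
Let $k_0\in\mathcal{K}_{\alpha_0}$ be a correlation function, and let
$\alpha<\alpha_*=\min\{\alpha_0,-\ln\varkappa\}$. Then \eqref{CP} has
a unique classical solution in $\mathcal{K}_\alpha$ on every interval
$[0,S]$. Each $k_t$ is a correlation function, and
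\begin{equation}\label{glob}
k_t(\eta)\leq\|k_0\|_{\alpha_0}\,\varrho_t^{|\eta|},\qquad
\varrho_t=e^{-\alpha_0}e^{-t}+\varkappa(1-e^{-t}).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the solution has been constructed on $[0,S]$, $S\geq0$.
By Lemmas~\ref{statelm} and~\ref{minlm}, it consists of correlation
functions, and $0\leq Q_{\tau_x-1}k_t\leq k_t$. Hence, by \eqref{LD},
\begin{equation}\label{di}
\frac{d}{dt}k_t(\eta)\leq-|\eta|k_t(\eta)
+\varkappa\sum_{x\in\eta}k_t(\eta\setminus x).
\end{equation}
The function $\|k_0\|_{\alpha_0}\varrho_t^{|\eta|}$ satisfies
\eqref{di} with equality and dominates $k_0$ at $t=0$. Multiplying by
$e^{t|\eta|}$ and integrating, we get \eqref{glob} on $[0,S]$ by
induction on $|\eta|$. Since $\varrho_S\leq e^{-\alpha_*}$, we have
$k_S\in\mathcal{K}_{\alpha_*}$. Theorem~\ref{maintm} then prolongs the
solution by the time $T(\alpha_*,\alpha)/2$, which does not depend on
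$S$; both one-sided derivatives at $S$ equal $L^\Delta k_S$.
Uniqueness follows from Lemma~\ref{minlm} as before.
\end{proof}

\section{Concluding remarks}

The step which makes an auxiliary dynamics unnecessary is the identity
\eqref{key}. Two facts are behind it. First, the class $\mathcal{U}$
is invariant under $u\mapsto u_x$, so the system \eqref{qeq} is
closed. Indicators of bounded sets suffice to recover a state, but in
general they do not form an invariant class. Second, $u_x\geq u$, so
the expansion of $q_t(\eta,u)$ about $u_x$ has nonnegative
coefficients. Both facts come from the repulsion $\phi\geq0$.

Of the potential we used only that $\tau_x(y)$ is jointly measurable,
that $0\leq\tau_x\leq1$, and that $\|1-\tau_x\|_{L^1}\leq c_\phi$ for
all $x$. The proofs therefore cover also hard cores, and interactions
which are neither symmetric nor translation invariant. The results
of~\cite{FKK} on quasi-observables and on the Vlasov scaling are not
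needed for Theorem~\ref{maintm} and have not been considered here.

\end{document}
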